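# A short proof of ballistic transport for limit-periodic and quasi-periodic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpeshina, Lee, Shterenberg and Stolz proved a time-averaged ballistic lower bound for two classes of almost periodic Schrödinger operators in the plane. We give a short proof of their theorem, starting from the same previously constructed eigenfunctions. The proof compares the momenta $k$ and $k+\xi/t$, and it requires only measurable dependence on $k$. It also removes the time average, and it covers all $L^2$ initial data and all positive moments.

## 1. Introduction

### 1.1. Known results

Let $H=-\Delta+V$ on $L^2(\mathbb R^2)$, and put
$$\psi_t=e^{-itH}\psi,\qquad M_m(t)=\int |x|^m|\psi_t(x)|^2\,dx\in[0,\infty].$$
The real potential $V$ belongs to one of the two classes considered in [KLSS]. Each class comes with a countable frequency group $\Gamma$.

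**(LP)** Let $\Gamma_0=\frac{2\pi}{d_1}\mathbb Z\times\frac{2\pi}{d_2}\mathbb Z$ and $\Gamma=\bigcup_{r\ge0}2^{-r}\Gamma_0$. Here $V=\sum_{r\ge1}V_r$, where each $V_r$ is a real trigonometric polynomial of mean zero. Its frequencies lie in $2^{1-r}\Gamma_0$ and in a disc independent of $r$. The moduli of its coefficients sum to at most $C\exp(-2^{\eta r})$, with $\eta>\eta_0>0$ as in [KL].

**(QP)** Let $\Gamma=2\pi(\mathbb Z^2+\alpha\mathbb Z^2)$, with $\alpha\in(0,1)$ irrational. Here $V$ is a trigonometric polynomial with frequencies in $\Gamma$, and any two of its nonzero frequencies that are parallel have rational ratio. For some $\nu>0$ and all sufficiently large $n\in\mathbb Z^3$, the number $|n_1+\alpha n_2+\alpha^2n_3|$ is either zero or larger than $(|n_1|+|n_2|+|n_3|)^{-\nu}$.

Karpeshina and Lee [KL], for (LP), and Karpeshina and Shterenberg [KS], for (QP), constructed generalized eigenfunctions of $H$ close to plane waves. These are indexed by a Cantor-type set $G$ of large momenta. They define an eigenfunction transform $W:L^2(\mathbb R^2)\to L^2(G)$ and an infinite-dimensional projection $E_\infty=W^*W$, recalled in §1.3.

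**Theorem** (Karpeshina, Lee, Shterenberg and Stolz [KLSS, Theorem 1.1]). *If $\psi\in C_0^\infty(\mathbb R^2)$ and $E_\infty\psi\ne0$, then there are $c_1>0$ and $T_0$ such that*
$$\frac2T\int_0^\infty e^{-2t/T}M_2(t)\,dt>c_1T^2\qquad\text{for all }T>T_0.\tag{1}$$

Their proof extends the eigenvalues and eigenfunctions smoothly from $G$ to $\mathbb R^2$ and proves smoothness and decay of $W\psi$. It then replaces $G$ by a neighbourhood, integrates by parts, and applies stationary phase. A further argument controls the interference between $E_\infty\psi$ and $(1-E_\infty)\psi$.

Karpeshina, Parnovski and Shterenberg [KPS2] used the same method to prove (1) for generic quasi-periodic potentials in every dimension $d\ge2$. I know of no other proof. Results without time averaging are known for periodic potentials [AK] and for various one-dimensional almost periodic operators; see for example [GK, Y, GS].

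### 1.2. What is new

The main contribution is a much shorter proof, which uses none of the steps just listed. It also gives a stronger statement.

**Theorem 1.** *Let $V$ be of class (LP) or (QP). For every $\psi\in L^2(\mathbb R^2)$ and $0<m\le2$,*
$$\liminf_{t\to\infty}\frac{M_m(t)}{t^m}\ \ge\ \int_G|k|^m\,|W\psi(k)|^2\,dk.\tag{2}$$
*If $E_\infty\psi\neq0$, then the right side is positive, and (1) holds for any*
$$0<c_1<\tfrac12\int_G|k|^2|W\psi(k)|^2\,dk$$
*with a suitable $T_0$. In that case $\liminf_{t\to\infty}t^{-m}M_m(t)>0$ for every $m>0$.*

The idea is as follows. Shifting $k$ by a small $h$ corresponds, up to a small error, to multiplying by $e^{-ih\cdot x}$. If $\psi_t$ stayed in a region $|x|\ll t$, a shift by $h=\xi/t$ would therefore hardly change $W\psi_t$. But $W\psi_t=e^{-it\lambda(k)}W\psi$, where $\lambda(k)$ is the eigenvalue, and this shift changes the phase by an amount of order one. We apply the contraction $W$ to the whole state, so no interference term arises.

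Several ingredients have precedents. Computing the group velocity by the Feynman–Hellmann identity is standard for periodic operators [AK]. Testing with $e^{-i\xi\cdot x/t}$ is the familiar characteristic-function approach to the limit law of $x/t$; for such laws in periodic media see [BS]. Exhausting the parameter set by subsets with uniformly small Fourier tails was used in one dimension by Ge and Kachkovskiy [GK].

### 1.3. The spectral input

The statement of the theorem refers to the construction in [KL, §§6–7] and [KS, Chapters 8–9]. Like [KLSS], we take that construction as given. We need three facts from it, which are also recalled, with attribution, in [KLSS, §2 and Appendix 1]. None of them concerns propagation or derivatives in $k$. The proof uses no result first proved in [KLSS].

Write $AP(\Gamma)$ for the space of uniform limits of trigonometric polynomials with frequencies in $\Gamma$. In this subsection $d=2$.

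**(F1) Eigenfunctions.** There are a measurable set $G\subset\mathbb R^d$ and measurable functions $\lambda:G\to\mathbb R$ and $U:G\times\mathbb R^d\to\mathbb C$ such that, for each $k\in G$, we have $0\ne U(k,\cdot)\in AP(\Gamma)$ and
$$\Psi(k,x)=e^{ik\cdot x}U(k,x)\quad\text{solves}\quad(-\Delta+V)\Psi=\lambda(k)\Psi .$$

**(F2) The transform.** The formula
$$WF(k)=(2\pi)^{-d/2}\int F(x)\,\overline{\Psi(k,x)}\,dx,\qquad F\in C_c(\mathbb R^d),$$
extends to an operator $W:L^2(\mathbb R^d)\to L^2(G)$ with $\|W\|\le1$.

**(F3) Convergence of the construction.** The function $U(k,\cdot)$ is the uniform limit of approximants $U_n(k,\cdot)$ with the following properties.

- *Case (LP)* [KL, §6.2]. Fix $k\in G$. Then $U_n(k,\cdot)$ is continuous and periodic, with frequencies in $N_n^{-1}\Gamma_0$, where $N_1\le N_2\le\cdots$ are powers of $2$. There are $s_1>0$, $C>0$ and $\varkappa>1$ (comparable to $|k|$) such that, with $s_n=2^{n-1}s_1$,
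$$N_n\le C\varkappa^{s_n},\qquad \big(\operatorname{mean}|U_{n+1}-U_n|^2\big)^{1/2}\le C\exp\big(-\tfrac34\varkappa^{\eta s_n}\big).\tag{3}$$

- *Case (QP)* [KS, Chapter 9]; see also [KLSS, §2.2]. On each bounded measurable $B\subset G$, the function $U_n(k,x)$ is a finite sum of terms $c^{(n)}_q(k)e^{iq\cdot x}$, $q\in\Gamma$, with bounded measurable coefficients. The transforms defined with $U_n$ in place of $U$ converge to $W$ in the norm of operators $L^2(\mathbb R^d)\to L^2(B)$.

In the cited papers $G,\lambda,\Psi,W$ are denoted $\mathcal G_\infty,\lambda_\infty,\Psi_\infty,T_\infty$. It is shown there that $E_\infty=W^*W$ is an infinite-dimensional orthogonal projection, and that
$$\|U(k,\cdot)-1\|_\infty\to0,\qquad\lambda(k)-|k|^2\to0\qquad\text{as }|k|\to\infty.$$

The set $G$ lies above an energy threshold which, as in [KLSS], is chosen sufficiently large. Raising it only discards a bounded part of $G$. We choose it so that
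$$\|U(k,\cdot)-1\|_\infty\le\tfrac15,\qquad \lambda(k)+\|V\|_\infty\le2|k|^2\qquad(k\in G).\tag{4}$$

## 2. A general lower bound

In this section $d\ge1$ is arbitrary, $\Gamma\subset\mathbb R^d$ is any countable subgroup, and $V\in AP(\Gamma)$ is real. We assume (F1), (F2) and one further condition, which will be deduced from (F3) in §3. Let $\widehat F$ denote the unitary Fourier transform.

**(A)** The set $G$ is the union of an increasing sequence of bounded measurable sets $B$, on each of which $F\mapsto WF|_B$ is an operator-norm limit of operators of the form
$$F\longmapsto\sum_{q\in\Lambda}b_q(k)\,\widehat F(k+q),\qquad\Lambda\subset\Gamma\text{ finite},\quad b_q\in L^\infty(B).\tag{5}$$

Let $c_q(k)$, $q\in\Gamma$, be the Fourier coefficients of $U(k,\cdot)$. For any $\chi\in C_0^\infty$ with $\int\chi=1$, they are given by
$$c_q(k)=\lim_{R\to\infty}R^{-d}\int\chi(x/R)\,U(k,x)\,e^{-iq\cdot x}\,dx .$$
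They are measurable in $k$. By Parseval's identity, $c(k)=(c_q(k))_q$ is a nonzero vector in $\ell^2(\Gamma)$, with $\|c(k)\|^2=\operatorname{mean}|U(k,\cdot)|^2$. Define the velocity
$$v(k)=\frac{2}{\|c(k)\|^2}\sum_{q\in\Gamma}(k+q)\,|c_q(k)|^2 .$$
The sum converges absolutely by (7) below.

**Theorem 2.** *Assume (F1), (F2) and (A). For every $\psi\in L^2(\mathbb R^d)$ and $0<m\le2$,*
$$\liminf_{t\to\infty}\frac{M_m(t)}{t^m}\ \ge\ \int_G|v(k)|^m\,|W\psi(k)|^2\,dk .$$

### 2.1. Consequences of the eigenvalue equation

For $F\in C_0^\infty$, integration by parts in $x$ gives $WHF=\lambda WF$. This extends to the domain of $H$, because $C_0^\infty$ is a core for $H$ and multiplication by $\lambda$ is closed. Hence $W$ intertwines the resolvents of these two self-adjoint operators, and therefore their unitary groups:
$$W\psi_t=e^{-it\lambda}\,W\psi.\tag{6}$$

By Parseval's identity, multiplication by $V$ acts on Fourier coefficients as a self-adjoint operator $\widetilde V$ on $\ell^2(\Gamma)$, of norm at most $\|V\|_\infty$. Test the equation in (F1) against $R^{-d}\chi(x/R)e^{-i(k+q)\cdot x}$ and let $R\to\infty$. The terms containing derivatives of $\chi$ are $O(1/R)$, so
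$$|k+q|^2c_q(k)+(\widetilde Vc(k))_q=\lambda(k)\,c_q(k).\tag{7}$$
In particular $\sum_q|q|^4|c_q(k)|^2<\infty$, and
$$p(k):=\big((k+q)\,c_q(k)\big)_{q\in\Gamma}\in\ell^2(\Gamma;\mathbb C^d).$$

Write $\langle f,g\rangle=\sum_qf_q\overline{g_q}$, taken componentwise if one sequence is vector-valued. Then $v=2\langle p,c\rangle/\|c\|^2$.

Let $k,k+h\in G$. Pair equation (7) at $k+h$ with $c(k)$, pair $c(k+h)$ with equation (7) at $k$, and subtract. The terms with $\widetilde V$ cancel. Since $|k+h+q|^2-|k+q|^2=h\cdot\big((k+h+q)+(k+q)\big)$, we obtain
$$\big(\lambda(k+h)-\lambda(k)\big)\,\langle c(k+h),c(k)\rangle=h\cdot\Big(\langle p(k+h),c(k)\rangle+\langle c(k+h),p(k)\rangle\Big).\tag{8}$$

### 2.2. Proof of Theorem 2

Put $a=W\psi$. Fix one of the sets $B$ in (A), and operators $W_n$ of the form (5) converging to $W$ on $B$.

The functions $a$, $c$, $p$ and the coefficients of all the $W_n$ form a countable family of measurable maps into separable spaces. By Lusin's theorem there is a compact $K\subset B$, with $|B\setminus K|$ as small as we like, on which all of them are continuous, hence uniformly continuous. Put
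$$K_h=\{k\in K:\ k+h\in K\}.$$
Since translation is continuous in $L^1$, we have $|K\setminus K_h|\to0$ as $h\to0$.

**Step 1: a small shift of $k$ acts as multiplication by $e^{-ih\cdot x}$.** We claim that
$$\omega(h):=\sup_{\|F\|\le1}\big\|(WF)(\cdot+h)-W(e^{-ih\cdot x}F)\big\|_{L^2(K_h)}\longrightarrow0\qquad(h\to0).\tag{9}$$
With $W_n$ in place of $W$, the difference inside the norm is the finite sum
$$\sum_{q\in\Lambda}\big(b_q(k+h)-b_q(k)\big)\,\widehat F(k+h+q).$$
Its norm is at most $\sum_{q\in\Lambda}\sup_{k\in K_h}|b_q(k+h)-b_q(k)|$, which tends to $0$. Therefore
$$\limsup_{h\to0}\omega(h)\le2\|W-W_n\|_{L^2(\mathbb R^d)\to L^2(B)}$$
for every $n$. This proves (9).

**Step 2: the change of phase.** As $h\to0$, uniformly for $k\in K_h$, the factor $\langle c(k+h),c(k)\rangle$ in (8) equals $\|c(k)\|^2+o(1)$, and the bracket on the right equals $\|c(k)\|^2v(k)+o(1)$. On $K$, the function $\|c\|$ has a positive minimum and $v$ is bounded. Hence
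$$\lambda(k+h)-\lambda(k)=h\cdot v(k)+o(|h|)\qquad\text{uniformly for }k\in K_h.\tag{10}$$

**Step 3: take $h=\xi/t$.** Fix $\xi\in\mathbb R^d$, put $h=\xi/t$, and consider
$$D_t(k)=(W\psi_t)(k+h)-(W\psi_t)(k),\qquad k\in K_h.$$
By (6), (10) and the uniform continuity of $a$ on $K$,
$$|D_t(k)|=\big|e^{-it(\lambda(k+h)-\lambda(k))}a(k+h)-a(k)\big|=\big|(e^{-i\xi\cdot v(k)}-1)\,a(k)\big|+o(1)$$
as $t\to\infty$, uniformly on $K_h$. Thus
$$\|D_t\|_{L^2(K_h)}\longrightarrow\|(e^{-i\xi\cdot v}-1)a\|_{L^2(K)}.$$
On the other hand, the definition of $\omega$ and the bound $\|W\|\le1$ give
$$\|D_t\|_{L^2(K_h)}\le\|(e^{-ih\cdot x}-1)\psi_t\|+\omega(h)\|\psi\|.$$
Let $t\to\infty$ and use (9). Then let $|B\setminus K|\to0$, and finally let $B$ increase to $G$. We obtain
$$\big\|(e^{-i\xi\cdot v}-1)\,a\big\|_{L^2(G)}\ \le\ \liminf_{t\to\infty}\big\|(e^{-i\xi\cdot x/t}-1)\,\psi_t\big\|\qquad(\xi\in\mathbb R^d).\tag{11}$$

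**Step 4: moments.** Take $\xi=se_j$, where $e_j$ is a coordinate vector and $s>0$. Use $|e^{i\theta}-1|\le|\theta|$ on the right of (11), divide by $s$, and let $s\to0$. Fatou's lemma gives
$$\|v_ja\|_{L^2(G)}\le\liminf_{t\to\infty}t^{-1}\|x_j\psi_t\|.$$
Squaring and summing over $j$ proves the case $m=2$, which is all that (1) requires.

For $0<m<2$, scaling and rotation invariance give
$$\int_{\mathbb R^d}|e^{-i\xi\cdot y}-1|^2\,|\xi|^{-d-m}\,d\xi=C_{d,m}|y|^m,\qquad 0<C_{d,m}<\infty.$$
Square (11) and integrate against $|\xi|^{-d-m}d\xi$. Tonelli's theorem and Fatou's lemma give the result. $\square$

## 3. Proof of Theorem 1

It remains to bound the velocity from below and to check (A).

**Lemma 3.** *Under (4), $|v(k)|\ge|k|$ for every $k\in G$.*

*Proof.* Put $\mu_q=|c_q|^2/\|c\|^2$, so that $\sum_q\mu_q=1$. By (4) and Parseval's identity, $|c_0|\ge\frac45$ and $\sum_{q\ne0}|c_q|^2\le\frac1{25}$. Hence $\sum_{q\neq0}\mu_q\le\frac1{16}$. Pairing (7) with $c$ gives
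$$\sum_q\mu_q|k+q|^2\le\lambda(k)+\|V\|_\infty\le2|k|^2.$$
By the Cauchy–Schwarz inequality,
$$\tfrac12|v|\ \ge\ \mu_0|k|-\sum_{q\ne0}\mu_q|k+q|\ \ge\ \Big(\tfrac{15}{16}-\tfrac{\sqrt2}{4}\Big)|k|\ \ge\ \tfrac12|k|.\qquad\square$$

**Lemma 4.** *Condition (A) holds in both cases (LP) and (QP).*

*Proof.* In case (QP), the transform defined with $U_n$ has the form (5), with $b_q=\overline{c^{(n)}_q}$. So (A) is immediate from (F3).

In case (LP), let $N(q)$ be the least $N\in\{1,2,4,\dots\}$ with $q\in N^{-1}\Gamma_0$, and put
$$w_q=N(q)^6+|q|^4.$$
Then $\sum_{q\in\Gamma}w_q^{-1}<\infty$, because the terms with $N(q)=N$ contribute at most
$$N^{-6}\sum_{\gamma\in\Gamma_0}\big(1+|N^{-5/2}\gamma|^4\big)^{-1}\le CN^{-6}N^5=C/N .$$

Fix $k\in G$ and write $U=U_1+\sum_{n\ge1}(U_{n+1}-U_n)$. Every frequency $q$ of $U_{n+1}-U_n$ satisfies $N(q)\le N_{n+1}\le C\varkappa^{2s_n}$. The triangle inequality, Parseval's identity and (3) therefore give
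$$\Big(\sum_qN(q)^6|c_q(k)|^2\Big)^{1/2}\le N_1^3\|U_1\|_\infty+C\sum_{n\ge1}\varkappa^{6s_n}\exp\big(-\tfrac34\varkappa^{\eta s_n}\big)<\infty .$$
By (7), $\sum_q|q|^4|c_q(k)|^2$ is finite as well. So the bounded measurable sets
$$B_L=\Big\{k\in G:\ |k|\le L,\ \ \sum_qw_q|c_q(k)|^2\le L\Big\},\qquad L=1,2,\dots,$$
increase to $G$.

For $k\in B_L$, Cauchy–Schwarz shows that the Fourier series of $U(k,\cdot)$ converges absolutely. Hence, for $F\in C_c(\mathbb R^2)$,
$$WF(k)=\sum_{q\in\Gamma}\overline{c_q(k)}\,\widehat F(k+q).$$
The partial sum over a finite set $\Lambda$ has the form (5). By Cauchy–Schwarz again, the remainder satisfies
$$\int_{B_L}\Big|\sum_{q\notin\Lambda}\overline{c_q(k)}\,\widehat F(k+q)\Big|^2dk\ \le\ L\int_{\mathbb R^2}\sum_{q\notin\Lambda}\frac{|\widehat F(k+q)|^2}{w_q}\,dk\ =\ L\,\|F\|^2\sum_{q\notin\Lambda}\frac1{w_q}.$$
The last sum tends to $0$ as $\Lambda$ increases to $\Gamma$. This proves (A). $\square$

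*Proof of Theorem 1.* Theorem 2 and Lemmas 3 and 4 give (2).

Suppose that $E_\infty\psi=W^*W\psi\ne0$. Then $W\psi\ne0$, so the right side of (2) is positive. Call it $I\in(0,\infty]$ when $m=2$. Substituting $t=Ts$ and using Fatou's lemma, we get
$$\liminf_{T\to\infty}\frac1{T^2}\cdot\frac2T\int_0^\infty e^{-2t/T}M_2(t)\,dt=\liminf_{T\to\infty}\,2\int_0^\infty s^2e^{-2s}\,\frac{M_2(Ts)}{(Ts)^2}\,ds\ \ge\ \frac I2 .$$
This proves (1) for every $0<c_1<I/2$.

Finally, the assertion for $m>2$ follows from Hölder's inequality $M_2(t)\le M_m(t)^{2/m}\|\psi\|^{2-4/m}$. $\square$

## 4. Remarks

**The threshold.** Condition (4) is used only in Lemma 3, and it loses nothing compared with [KLSS]. Their threshold is chosen so that $\lambda$ is the restriction to $G$ of a $C^1$ function with $|\nabla\lambda|\ge|k|$ on $G$. In that situation (10), together with $|K\setminus K_h|\to0$, shows that $v=\nabla\lambda$ almost everywhere on $G$. So Theorem 2 gives (2) for their threshold as well.

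**Higher dimensions.** Theorem 2, Lemma 3 and the (QP) part of Lemma 4 do not depend on the dimension. For the generic quasi-periodic potentials in dimension $d\ge2$ treated in [KPS1], that paper supplies (F1), (F2), the (QP) form of (F3), and (4); see the summary in [KPS2, §§2.1–2.2]. Theorem 1 therefore holds for those operators with the same proof. This recovers [KPS2, Theorem 1.1] and removes its time average.

**Sharpness.** For $V=0$ one may take $G=\mathbb R^d$, $W\psi=\widehat\psi$ and $v(k)=2k$. For Schwartz data and $m=2$, the inequality of Theorem 2 is then an equality.
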